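\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\III}{\operatorname{III}}
\newcommand{\IV}{\operatorname{IV}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

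\title[Additive Gorenstein terminal Fano threefolds]{Gorenstein terminal Fano threefolds as equivariant compactifications of the vector group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the equivariant compactifications of $\Ga^3$ which are Fano threefolds with terminal Gorenstein singularities. They form $63$ families, of which $19$ are the smooth ones listed by Huang and Montero. We also determine all additive structures on each of these varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\CC$, except in \S\ref{sub:fields}.

An \emph{additive structure} on a normal projective variety $X$ of dimension $n$ is a faithful action of $\Ga^n$ with an open orbit, and $X$ is \emph{additive} if it has one. Two structures are isomorphic if they define conjugate subgroups of $\Aut(X)$. Hassett and Tschinkel \cite{HT99} started the geometric study of these equivariant compactifications of affine space, and Chambert-Loir and Tschinkel \cite{CLT02} proved Manin's conjecture for them. A survey is given in \cite{AZ22}.

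Derenthal and Loughran \cite{DL10} found the additive del Pezzo surfaces with Du Val singularities. For smooth threefolds the answer is the following theorem of \cite{HM20}, in which the case of Picard number one comes from \cite{HT99}. We write $\II_{28}$ for family No.~28 of Picard number two in the tables of Mori and Mukai, and so on.

\begin{thm}[Huang \& Montero]\label{thm:HM}
Exactly $19$ families of smooth Fano threefolds have an additive member: $\PP^3$, the quadric $\mathcal Q_3$, $\II_{28}$, $\II_{30}$, $\II_{31}$, $\II_{33},\dots,\II_{36}$, $\III_{23}$, $\III_{26},\dots,\III_{31}$ and $\IV_{10},\IV_{11},\IV_{12}$.
\end{thm}

Later classifications cover Fano manifolds of index at least $n-2$ \cite{FM19}, del Pezzo fibrations \cite{Nag19}, and smooth toric Fano varieties of dimension at most six \cite{LM25}. Theorem \ref{thm:HM} concerns only the existence of a structure, and its authors leave open whether the number of structures is finite. The structures are known on $\PP^3$ \cite{HT99}, on $\mathcal Q_3$ \cite{Sha09}, on the quadric cone \cite{AP14}, and on $\PP^1\times\PP^2$ and $(\PP^1)^3$ \cite{HM20}. For toric varieties there are criteria for existence \cite{AR17} and for uniqueness \cite{Dzh22}.

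In this article we extend Theorem \ref{thm:HM} to all Fano threefolds with terminal Gorenstein singularities, with no assumption on the class group or on $\QQ$-factoriality, and we classify the actions as well as the varieties. The answer is given by configurations of points and curves in a plane.

Let $\Pi=\PP^3\setminus\Af^3$ be the plane at infinity. We call the following prime divisors over $\PP^3$ \emph{standard}:
\begin{itemize}
\item the plane $\Pi$;
\item the exceptional divisor $E_C$ of the blow-up of an irreducible curve $C\subset\Pi$;
\item the exceptional divisor $A_p$ of the blow-up of a point $p\in\Pi$;
\item the exceptional divisor $W_p$ of the further blow-up of the line in which $A_p$ meets the strict transform of $\Pi$.
\end{itemize}

\begin{defn}\label{def:conf}
A \emph{configuration} $\cf$ consists of a reduced, possibly empty, curve $\Gamma\subset\Pi$, a finite set $P\subset\Pi$, and a weight $m_p\in\{2,3\}$ for each $p\in P$. Put
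\[ k=4-\deg\Gamma,\qquad n_p=m_p-\mult_p\Gamma . \]
We say that $\cf$ is \emph{admissible} if the points of $P$ are linearly independent and
\[ k\geq1,\qquad 0\leq n_p\leq k-1,\qquad n_p+n_q\leq k\quad(p\neq q). \]
An admissible $\cf$ is \emph{contractible} if it also satisfies:
\begin{itemize}
\item[(C1)] $k^2-\sum n_p^2\geq2$;
\item[(C2)] some weight equals $3$, or $\Gamma\cup P$ is not contained in a line.
\end{itemize}
We denote by $S(\cf)$ the set formed by the $E_C$ for the components $C$ of $\Gamma$, the $A_p$ for $p\in P$, and the $W_p$ for $m_p=3$.
\end{defn}

\begin{mainthm}\leavevmode
\begin{enumerate}
\item For every admissible $\cf$ there is a unique Gorenstein terminal Fano compactification $X^+(\cf)$ of $\Af^3$ whose set of boundary divisors is $S(\cf)\cup\{\Pi\}$. For every contractible $\cf$ there is a unique such compactification $X^-(\cf)$ with boundary $S(\cf)$. All these varieties are additive.
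\item Every additive Fano threefold with terminal Gorenstein singularities is isomorphic to some $X^\pm(\cf)$. The variety determines the sign, and determines $\cf$ up to projective equivalence. This gives the $44+19=63$ families of Table \ref{table}. Each has a single member, except for the one-parameter family $\II_{28}$.
\item The additive structures on these varieties are those described in \S\ref{sec:structures}. Their number $\nu$ up to isomorphism is given in Table \ref{table}.
\end{enumerate}
\end{mainthm}

\begin{table}[p]
\centering\small
\begin{tabular}{c|l|l|ccl|ccl}
 & & & \multicolumn{3}{c|}{$X^+$} & \multicolumn{3}{c}{$X^-$}\\
No. & $\Gamma$ & $P$ & $-K^3$ & $\nu$ & & $-K^3$ & $\nu$ & \\ \hline
1 & empty & none & 64 & 4 & $\PP^3$ & & & \\
2 & & $p$ & 56 & 5 & $\II_{35}$ & & & \\
3 & & $p,p$ & 48 & 3 & & & & \\
4 & & $p,p,p$ & 40 & 1 & & 48 & 1 & $\III_{27}$\\
5 & & $w$ & 50 & 5 & $\III_{29}$ & 62 & 7 & $\II_{36}$\\ \hline
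6 & line & none & 54 & 6 & $\II_{33}$ & & & \\
7 & & $p$ & 50 & 7 & $\III_{30}$ & & & \\
8 & & $p,p$ & 46 & 3 & $\IV_{12}$ & & & \\
9 & & $q$ & 46 & 2 & $\III_{26}$ & 54 & 2 & $\II_{34}$\\
10 & & $p,q$ & 42 & 2 & & 48 & 2 & $\III_{28}$\\
11 & & $p,p,q$ & 38 & 1 & & 42 & 1 & $\IV_{10}$\\
12 & & $w$ & 46 & 7 & & 54 & $\infty$ & \\
13 & & $w,p$ & 42 & 4 & & 48 & 4 & \\ \hline
14 & smooth conic & none & 46 & 1 & $\II_{30}$ & 54 & 1 & $\mathcal Q_3$\\
15 & & $p$ & 42 & 1 & $\III_{23}$ & 46 & 1 & $\II_{31}$\\
16 & & $p,p$ & 38 & 1 & & 40 & 1 & \\
17 & & $p,p,p$ & 34 & 1 & & & & \\ \hline
18 & two lines & $(0,0)$ & 46 & $\infty$ & & 54 & 3 & \\
19 & & $(1,0)$ & 42 & 2 & & 46 & 2 & \\
20 & & $(2,0)$ & 38 & 2 & & 40 & 2 & \\
21 & & $(1,1)$ & 38 & 1 & & 40 & 1 & \\
22 & & $(2,1)$ & 34 & 1 & & & & \\
23 & & $s,(0,0)$ & 44 & $\infty$ & & 52 & 3 & $\III_{31}$\\
24 & & $s,(1,0)$ & 40 & 2 & & 44 & 2 & $\IV_{11}$\\
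25 & & $s,(1,1)$ & 36 & 1 & & 38 & 1 & \\
26 & & $w,(0,0)$ & 42 & $\infty$ & & 46 & 3 & \\
27 & & $w,(1,0)$ & 38 & 2 & & 40 & 2 & \\
28 & & $w,(1,1)$ & 34 & 1 & & & & \\ \hline
29 & smooth cubic & none & 40 & 1 & $\II_{28}$ & & & \\
30--31 & nodal cubic & $j\leq1$ points $s$ & $40-2j$ & 1 & & & & \\
32--33 & cuspidal cubic & $j\leq1$ points $s$ & $40-2j$ & 1 & & & & \\
34--36 & conic and secant & $j\leq2$ points $s$ & $40-2j$ & 1 & & & & \\
37--38 & conic and tangent & $j\leq1$ points $s$ & $40-2j$ & 1 & & & & \\
39--42 & triangle & $j\leq3$ points $s$ & $40-2j$ & 1 & & & & \\
43 & three concurrent lines & none & 40 & $\infty$ & & & & \\
44 & & $w$ & 38 & $\infty$ & & & &
\end{tabular}
\bigskip
\caption{Additive Gorenstein terminal Fano threefolds. The letters $p,q,s$ denote points of weight $2$. When $\Gamma\neq\emptyset$, they are respectively a smooth point of $\Gamma$, a point off $\Gamma$, and a double point of $\Gamma$. The letter $w$ denotes a point of weight $3$; it always satisfies $\mult_w\Gamma=\deg\Gamma$. A pair $(i,j)$ counts the points $p$ on each of two lines. The smooth varieties are named.}\label{table}
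\end{table}

The $44$ varieties not named in the table are singular, by Theorem \ref{thm:HM}; this is our only use of that theorem. The table gives the sharp bounds $34\leq-K_X^3\leq64$ and $\operatorname{rk}\Cl(X)\leq7$. It also settles the finiteness question of \cite{HM20}: a smooth Fano threefold has at most seven additive structures. Exactly six singular varieties have infinitely many. Four of these have only monomial boundary valuations and so are toric, which shows that the finiteness asked about in \cite[Problem 2]{Dzh21} fails even in this class. In \S\ref{sub:fields} we extend the list of varieties to any field of characteristic zero.

\subsection*{Methods and outline of the article}
We do not use the Mori--Mukai classification. Instead we regard an additive Fano threefold $X$ as a finite set of degree functions on a polynomial ring (\S\ref{sec:geometry}). The system $|-K_X|$ is free and contracts no divisor. In \S\ref{sec:contractions} we follow it along birational contractions, a technique of Alexeev \cite{Ale94} and Prokhorov \cite{Pro05}; see \cite{Keb98} for equivariant contractions of quasihomogeneous threefolds. In \S\ref{sec:conf} we construct the $X^\pm(\cf)$ and show that they are the only examples with standard boundary. The central step is \S\ref{sec:Fano}, where we find coordinates, in general not linear for the group law, in which all the boundary divisors are standard. The actions are classified in \S\ref{sec:structures}, and \S\ref{sec:open} deals with other fields and with the remaining cases.

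\section*{Notation}
We write $G=\Ga^3$, $U\cong\Af^3$ for the open orbit, $R=\mathcal O(U)$, and $\omega$ for a volume form on $U$, which is unique up to a scalar. We identify $G$ with its Lie algebra, a space of vector fields on $U$. \emph{Coordinates} are any three generators of $R$; they are \emph{linear} if $G$ acts on them by translations.

Prime divisors on birational models of $U$ are identified with their valuations. For such a divisor $E$ we put
\[ d_E(f)=-\ord_E f,\qquad a(E)=-\ord_E\omega, \]
and $d_E(V)=\max_{f\in V}d_E(f)$ for a finite-dimensional space $V\subset R$. The discrepancy of $E$ over a variety $B$ is $\discr_B(E)$. Our reference for the minimal model program (MMP) is \cite{KM98}. As $G$ is connected, $\QQ$-factorializations and the steps of an MMP are equivariant.

\section{Geometry of additive varieties and boundary divisors}\label{sec:geometry}

Let $B$ be a normal projective compactification of $U$, and let $S(B)$ be the set of components of the divisor $B\setminus U$. Then $\Delta_B=\sum_{D\in S(B)}a(D)D$ is an anticanonical divisor, and
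\begin{equation}\label{eq:sections}
H^0(B,-mK_B)=\{f\in R\mid d_D(f)\leq m\,a(D)\text{ for all }D\in S(B)\}.
\end{equation}
Hence a Fano compactification is determined by $S(B)$, and an automorphism of $U$ extends to it if and only if it permutes $S(B)$. If $K_B$ is $\QQ$-Cartier, every divisor $E$ satisfies
\begin{equation}\label{eq:a}
a(E)=\ord_E\Delta_B-\discr_B(E).
\end{equation}
If $B$ is additive, the classes of the boundary divisors form a basis of $\Cl(B)$ and generate the effective cone \cite[Theorem 2.5]{HT99}.

The inequality in the next lemma is \cite[Theorem 2.7]{HT99}. We need its equality case.

\begin{lemma}\label{lem:rank}
Let $D$ be a boundary divisor of an additive threefold.
\begin{enumerate}
\item We have $d_D\geq0$ on $R\setminus\{0\}$. The algebra $R_D=\{f\in R\mid d_D(f)\leq0\}$ is the ring of invariants of a non-zero subspace $G_D\subset G$. We call $\dim G_D$ the \emph{rank} of $D$.
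\item We have $a(D)\geq2$, with equality if and only if $D$ has rank one. In that case $d_D$ is the degree along the orbits of $G_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $d_D$ is $G$-invariant, and the span of the translates of a non-zero $f$ contains $1$. So $d_D(f)\geq0$. The rational vector fields which kill $R_D$ form a $G$-invariant distribution, hence are spanned by a subspace $G_D\subset G$. A non-zero polynomial killed by $G_D$ is algebraic over $\operatorname{Frac}R_D$, on which the valuation is trivial, so it lies in $R_D$. Finally $R_D\neq R$, because $D$ has no center on $U$.

(2) Let $x,y$ be linear forms on $G$. The forms $dx$ and $dx\wedge dy$ are contractions of $\omega$ with vector fields from $G$, and these fields are tangent to $D$. As sections of $\Omega^\bullet(\log D)$, both forms therefore have poles of order at most $a(D)-1$ along $D$. If $d_D(x)>0$, then $dx=x\cdot dx/x$ has a pole of order exactly $d_D(x)$. Such an $x$ exists, so $a(D)\geq2$.

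Suppose $a(D)=2$. Then $d_D\leq1$ on linear forms. Fix $x$ with $d_D(x)=1$. The identity
\[ dx\wedge dy=x^2\,\frac{dx}{x}\wedge d(y/x) \]
shows that $y/x$ restricts to a constant $c$ on $D$, so $y-cx\in R_D$. Thus $D$ has rank one. Conversely, if $R_D=\CC[x,y]$, the valuation is trivial on $\CC(x,y)$ and has a pole on the third coordinate $z$. So $d_D=\deg_z$ and $a(D)=2$.
\end{proof}

We shall use two results of Kawamata on a terminal threefold point of index $r$. Every $\QQ$-Cartier Weil divisor is locally a multiple of the canonical class \cite[\S5]{Kaw88}. If $r>1$, some divisor over the point has discrepancy $1/r$ \cite{Kaw92}.

\begin{lemma}\label{lem:free}
If $X$ is an additive Gorenstein terminal Fano threefold, then $|-K_X|$ is base point free.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a small $\QQ$-factorialization. All Weil divisors on $Y$ are Cartier. For general $\Sigma\in|-K_Y|$ the pair $(Y,\Sigma)$ is plt \cite[Main Theorem]{Amb99}, so $\Sigma$ is a K3 surface with Du Val singularities. Since $H^1(Y,\mathcal O_Y)=0$, the system $|-K_Y|$ restricts to a complete nef and big system on $\Sigma$. If it had a base point, the minimal resolution of $\Sigma$ would carry an elliptic pencil $|F|$ with $-K_Y\cdot F=1$, by \cite{SD74}. The surface $\Sigma$ is not a boundary divisor, so a general $F$ meets $U$. Then $1=\sum a(D)\,(D\cdot F)$ with integers $D\cdot F\geq0$ and $a(D)\geq2$, which is impossible.
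\end{proof}

\section{Equivariant birational contractions}\label{sec:contractions}

In this section $X$ is an additive Gorenstein terminal Fano threefold, $S=S(X)$, and $V=H^0(X,-K_X)\subset R$.

A \emph{model} is a normal projective compactification $B$ of $U$ such that $S(B)\subset S$ and $K_B$ is $\QQ$-Cartier. By \eqref{eq:sections}, $V$ defines a linear system $\M_B\subset|-K_B|$, and $\ord_E\M_B=\ord_E\Delta_B-d_E(V)$. Since $\M_X$ is free, \eqref{eq:a} gives
\begin{equation}\label{eq:key}
\discr_X(E)=d_E(V)-a(E)=\discr_B(E)-\ord_E\M_B .
\end{equation}
As $X$ is Gorenstein and terminal, and $V$ defines a finite morphism on $X$, we obtain two facts that are used throughout.
\begin{itemize}
\item[(A)] The number \eqref{eq:key} is a non-negative integer. It is zero if and only if $E$ is a divisor on $X$.
\item[(B)] If $E$ is a divisor on $X$, then $V$ is \emph{big on $E$}: for general $f_0\in V$, the functions $(f/f_0)|_E$ with $f\in V$ generate a field of transcendence degree two.
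\end{itemize}
We call $T\subset S$ \emph{spanning} if the $G_D$ with $D\in T$ span $G$, that is, if $\bigcap_{D\in T}R_D=\CC$. The set $S$ itself is spanning.

\begin{lemma}\label{lem:models}
Every model is terminal. For every spanning $T\subset S$ there is an additive Fano model $X_T$ with $S(X_T)=T$.
\end{lemma}

\begin{proof}
Let $E$ be exceptional over a model $B$, with $\discr_B(E)\leq0$. By (A), $E$ is a divisor on $X$ and $\ord_E\M_B=0$. The functions $f/f_0$ are then regular at the generic point of the center of $E$ on $B$. This center has dimension at most one, which contradicts (B).

A small $\QQ$-factorialization $Y$ of $X$ is a Mori dream space \cite{BCHM}. Put $F=\sum_{D\in S\setminus T}D$. The multiples of $F$ have only constant sections, so an $F$-MMP contracts exactly the components of $F$. On the resulting variety $-K$ is big and movable, thanks to $V$, and so it becomes semiample after a small modification. Let $X_T$ be its ample model, on which $G$ acts with open orbit $U$. The morphism to $X_T$ is crepant and $X_T$ is terminal. Hence this morphism is small, and $S(X_T)=T$.
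\end{proof}

\begin{lemma}\label{lem:half}
A non-Gorenstein point of a model $B$ is of type $\frac12(1,1,1)$. The exceptional divisor $E$ of its blow-up belongs to $S$, and $V/\{f\in V\mid d_E(f)<a(E)\}$ has dimension three.
\end{lemma}

\begin{proof}
Let $r>1$ be the index, and let $E$ be a divisor over the point with discrepancy $1/r$. By (A), $E\in S$ and $\ord_E\M_B=1/r$. Let $\widetilde B$ be the local index one cover, and let $v$ be an extension of $r\ord_E$ to it. The log discrepancy of $v$ is $r(1+1/r)=r+1$.

Let $s$ be an equation of the pull-back of $\Delta_B$. By (B) we can choose $f_0,f_1,f_2\in V$ such that the regular functions $s_i=f_is$ have $v(s_i)=1$, and $f_1/f_0$, $f_2/f_0$ are algebraically independent on $E$. The form
\[ ds_0\wedge ds_1\wedge ds_2=s_0^3\,\frac{ds_0}{s_0}\wedge d(f_1/f_0)\wedge d(f_2/f_0) \]
is $s_0^3$ times a generator of the logarithmic canonical sheaf at $v$. It also equals $J\eta$, where $\eta$ generates $\omega_{\widetilde B}$ and $J$ is regular. Thus $3=v(J)+r+1$. It follows that $r=2$ and that $J$ is a unit.

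Now $\widetilde B$ is a hypersurface germ and $J$ lies in its Jacobian ideal. So $\widetilde B$ is smooth, with local coordinates $s_0,s_1,s_2$, and $v$ is the multiplicity at the origin. The quotient in the statement is the space of linear parts of the functions $fs$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $B$ be a smooth model. The blow-up of any base curve of $\M_B$ defines a divisor in $S$. Every $E\in S\setminus S(B)$ is obtained by blowing up one of the following:
\begin{enumerate}
\item a curve $C\subset B$, and then $a(E)=\mult_C\Delta_B-1$;
\item a point $b\in B$ with $\mult_b\M_B=2$, and then $a(E)=\mult_b\Delta_B-2$;
\item a line in the exceptional plane $E_b$ of a point as in \textup{(2)}.
\end{enumerate}
In case \textup{(3)}, $E_b\in S$, and at most one line occurs for each $b$.
\end{lemma}

\begin{proof}
Let $C$ be a base curve. By (A), $\mult_C\M_B=1$ and the divisor obtained by blowing up the generic point of $C$ lies in $S$. The strict transform of $\M_B$ has degree one on a general fibre over $C$. By (B) it is non-constant on this fibre, hence free along it. By (A), no other divisor with center $C$ lies in $S$. Since the center of any $E\in S\setminus S(B)$ lies in the base locus, this settles the case where the center is a curve.

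Suppose that the center is a point $b$. If a member of $\M_B$ were smooth at $b$, with equation $u_3$ in local coordinates $u_1,u_2,u_3$, we would have
\[ \discr_B(E)+1\geq\textstyle\sum\ord_Eu_i\geq2+\ord_E\M_B, \]
contrary to (A). Hence $\mult_b\M_B=2$ and $E_b\in S$. The blow-up $B'$ of $b$ is again a smooth model, and $\M_{B'}$ cuts on $E_b$ a system of conics which is big. These conics have no common singular point. So, if $E\neq E_b$, what we have just proved shows that the center of $E$ on $B'$ is not a point. It is therefore a fixed component of the conics, and bigness forces the fixed part to be a single line. We conclude by the first paragraph, applied to $B'$.
\end{proof}

\begin{propo}\label{prop:types}
Every $D\in S$ satisfies $2\leq a(D)\leq5$. More precisely:
\begin{enumerate}
\item If $D$ has rank two, then $a(D)=3$. For every line $\ell\subset G$ not in $G_D$ there are coordinates and $\varepsilon\in\{0,1\}$ such that
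\[ G_D=\langle\partial_x+\varepsilon x\partial_y,\ \partial_y\rangle,\qquad \ell=\langle\partial_z\rangle,\qquad d_D=\deg_{x,y}. \]
\item If $D$ has rank three, then $(X_{\{D\}},a(D))$ is $(\PP^3,4)$, $(\PP(1,1,1,2),5)$ or $(\mathcal Q_3,3)$, or else $a(D)=3$ and $X_{\{D\}}$ is not Gorenstein.
\item If $T$ is spanning, $a=3$ on $T$, and $X_T$ is not Gorenstein, then $S$ contains a divisor with $a=4$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) Write $R_D=\CC[z]$, and let $F$ be the sum of the other boundary divisors on a small $\QQ$-factorialization of $X$. The sections of the multiples of $F$ make up $\CC[z]$. An $F$-MMP therefore ends with a model $B$ on which $z$ is a morphism to $\PP^1$, and $D$ is the only horizontal boundary divisor. The action of $\ell$ identifies $z^{-1}(\Af^1)$ with $Z\times\Af^1$, where $Z$ is a fibre. As $B$ has isolated singularities, $Z$ is a smooth equivariant compactification of $G_D$, and its boundary is irreducible. So $Z\cong\PP^2$, with a line as boundary. The two structures on $\PP^2$ \cite[Proposition 3.2]{HT99} give the two values of $\varepsilon$.

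(2) Put $B=X_{\{D\}}$ and $a=a(D)$. We have $\Cl(B)=\mathbf ZD$ and $-K_B=aD$, with $a\geq3$ by Lemma \ref{lem:rank}. If $B$ is Gorenstein, then $D$ is Cartier. By the Kobayashi--Ochiai theorem, which holds for Gorenstein rational singularities \cite{Fuj90}, either $a=4$ and $B=\PP^3$, or $a=3$ and $B$ is a quadric. A quadric threefold with isolated singularities and cyclic class group is smooth.

If $B$ is not Gorenstein, then $L=2D$ is Cartier by Lemma \ref{lem:half}, and $a$ is odd. Assume $a\geq5$. Kawamata--Viehweg vanishing gives $\chi(-L)=\chi(-2L)=0$, so
\[ \chi(tL)=\tfrac16(t+1)(t+2)(L^3t+3). \]
By Riemann--Roch the coefficient of $t^2$ is $aL^3/8$. Hence $(a-4)L^3=4$, so that $a=5$, $L^3=4$ and $h^0(L)=7$. Thus $(B,L)$ has $\Delta$-genus zero, and $L$ embeds $B$ as a variety of minimal degree \cite{Fuj90}. Having a point $\frac12(1,1,1)$, it is the cone $\PP(1,1,1,2)$ over the Veronese surface. The bounds on $a(D)$ are now proved.

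(3) Write $\Delta_{X_T}=3N$. The divisor $2N$ is Cartier. By \eqref{eq:a}, the divisor $E\in S$ of Lemma \ref{lem:half} has $2a(E)=3\ord_E(2N)-1$. So $a(E)\equiv1\pmod3$, and $a(E)=4$.
\end{proof}

\section{Plane configurations}\label{sec:conf}

Standard divisors are invariant under translations and homotheties. The degree of a polynomial along one of them is the maximum of the degrees of its homogeneous components. For a form $f$ of degree $j$ we have
\[
\begin{array}{c|cccc}
E&\Pi&E_C&A_p&W_p\\ \hline
d_E(f)&j&j-\ord_Cf&j-\mult_pf&2j-\mult_pf\\
a(E)&4&3&2&5
\end{array}
\]
For $o=[0:0:1]$ and $l=\{x=0\}$, the degrees along $A_o$, $W_o$ and $E_l$ are the weighted degrees with weights $(0,0,1)$, $(1,1,2)$ and $(0,1,1)$.

Let $\cf$ be a configuration and $\gamma$ an equation of $\Gamma$. By \eqref{eq:sections}, the anticanonical space attached to the boundary $S(\cf)$ is a graded space $V=\bigoplus V_j$. It contains all forms of degree at most two, and
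\begin{equation}\label{eq:V}
V_{3+i}=\gamma^iN_i\qquad(i\geq0),
\end{equation}
where $N_i$ is the space of forms of degree $i(k-3)+3$ with multiplicity at least $i(n_p-1)+1$ at each $p\in P$. For the boundary $S(\cf)\cup\{\Pi\}$ one keeps only the $V_j$ with $j\leq4$.

\subsection{Necessary conditions}

\begin{propo}\label{prop:necessary}
Let $X$ be an additive Gorenstein terminal Fano threefold whose boundary divisors are all standard in some coordinates. Then $S(X)=S(\cf)\cup\{\Pi\}$ with $\cf$ admissible, or $S(X)=S(\cf)$ with $\cf$ contractible.
\end{propo}

\begin{proof}
The inequality $d_{W_p}(f)\leq5$ implies $d_{A_p}(f)\leq2$. So $W_p\in S$ implies $A_p\in S$, by (A), and $S\setminus\{\Pi\}=S(\cf)$ for some configuration $\cf$. Applying (A) and (B) to $\Pi$ gives:
\begin{equation}\label{eq:plane}
\text{if $V_j=0$ for all $j\geq5$, then $\Pi\in S$ and $V_4$ is big on $\Pi$.}
\end{equation}

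\emph{The bounds on $k$ and $n_p$.} If $k\leq0$, or if some $n_p\geq k$, then $N_i=0$ for $i\geq2$. Moreover $N_1$ consists of constants in the first case, and of unions of lines through $p$ in the second. This contradicts \eqref{eq:plane}. If $n_p<0$, then $m_p=2$ and $\mult_p\Gamma=3$. Every form in $V_{3+i}$ then has multiplicity at least $2i+1$ at $p$. So $d_{W_p}(V)\leq5$ and $W_p\in S$, contrary to $m_p=2$.

\emph{Pairs of points.} Suppose $n_p+n_q>k$, and let $l$ be the line $pq$. For $i\geq1$, B\'ezout's theorem shows that the forms in $N_i$ vanish along $l$ to order at least
\[ i(n_p+n_q-k+1)-1\geq i. \]
Hence $d_{E_l}(V)\leq3$, and $l\subset\Gamma$ by (A). But then the forms in $V_{3+i}$ vanish along $l$ to order at least $2i$. So $V_3$ is the only graded piece on which $d_{E_l}$ takes the value $3$. Ratios of cubic forms restrict on $E_l$ to functions pulled back from $l$, which contradicts (B).

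\emph{Linear independence.} Suppose that three points of $P$ lie on $l=\{x=0\}$. Write a non-zero form in $V$ as $x^sg$, with $x\nmid g$ and $\deg g=e$. Its degree along $E_l$ is $e$, and $g$ has multiplicity at least $e-2$ at the three points. Hence $3(e-2)\leq e$, so $e\leq3$, and for $e=3$ the restriction $g|_l$ is determined up to a scalar. Thus $E_l\in S$ and the functions in (B) depend only on $x$, a contradiction.

Suppose that $P$ contains four points, no three collinear. Intersecting a non-zero form in $V_j$ with a general conic through them gives $4(j-2)\leq2j$. So $V_j=0$ for $j\geq5$, and $V_4$ is composed with the pencil of conics. This contradicts \eqref{eq:plane}. Hence $\cf$ is admissible.

\emph{The case $\Pi\notin S$.} By \eqref{eq:plane}, and since $V$ is stable under partial derivatives, $V_5\neq0$. Condition (C1) fails only for $k=1$, and for $k=2$ with three points having $n_p=1$. In both cases $N_2=0$, so (C1) holds. If (C2) failed, some linear form would have no pole on $X$.
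\end{proof}

\subsection{Existence}

\begin{propo}\label{prop:existence}
Part \textup{(1)} of the Main Theorem holds.
\end{propo}

\begin{proof}
Uniqueness follows from \eqref{eq:sections}. Let $\cf$ be admissible. Let $B$ be the smooth threefold obtained from $\Bl_P\PP^3$ by extracting the $W_p$ with $m_p=3$. The strict transform $\Pi'\subset B$ of $\Pi$ is the toric del Pezzo surface $\Bl_P\Pi$. Let $h$ and $e_p$ be the usual classes on it, and let $\Gamma'\subset\Pi'$ be the strict transform of $\Gamma$. Then
\[ -K_B|_{\Pi'}\sim4h-\sum m_pe_p\sim\Gamma'+N,\qquad N=kh-\sum n_pe_p . \]
By admissibility $N$ is nef and big. So $|N|$, which is the system $N_1$, is free and defines a birational morphism.

Let $Y\to B$ be the blow-up of $\Gamma'$. Locally $\Gamma'=\{t=g(u,v)=0\}$ with $g$ reduced, so the singularities of $Y$ have the form $tw=g(u,v)$. They are isolated $cA$ points, hence Gorenstein and terminal. The boundary of $Y$ is $S(\cf)\cup\{\Pi\}$, and the translations act on $Y$.

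Consider $V=H^0(Y,-K_Y)$ as a subsystem of $|-K_B|$. Its subspace $V_{\leq3}$ has fixed part $\Pi'$. The moving part of $V_{\leq3}$ is the pull-back of the system of cubic surfaces through $P$, which is very ample on $\Bl_P\PP^3$. The subspace $V_4$ cuts out $\Gamma'+|N|$ on $\Pi'$. So the base scheme of $V$ on $B$ is exactly $\Gamma'$, and $|-K_Y|$ is free.

The cubic surfaces show that the anticanonical morphism of $Y$ is birational, and that it contracts no divisor except possibly $\Pi$, the $E_C$ and the $W_p$. It does not contract $\Pi$, because $N$ is big. Each $E_C$ or $W_p$ is ruled over a curve of $\Bl_P\PP^3$. Its general fibres have anticanonical degree one and are separated by $V_{\leq3}$, so it is not contracted either. Therefore the morphism from $Y$ to its anticanonical model is small, and this model is $X^+(\cf)$.

Now let $\cf$ be contractible and $X=X^+(\cf)$. By (C2), the set $T=S(\cf)$ is spanning for the action by translations. Lemma \ref{lem:models} gives an additive terminal Fano threefold $X_T$. If it were not Gorenstein, the divisor $E$ of Lemma \ref{lem:half} would be $\Pi$, and we would have $h^0(N)=\dim V_4=3$. Then $|N|$ would map $\Pi'$ birationally onto a plane, so $N^2=1$, contrary to (C1). Thus $X_T=X^-(\cf)$.
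\end{proof}

\subsection{Enumeration}

\begin{propo}\label{prop:list}
Table \ref{table} lists the admissible and the contractible configurations up to projective equivalence. The variety $X^\pm(\cf)$ determines the sign and the class of $\cf$.
\end{propo}

\begin{proof}
Apart from the linear independence of $P$, Definition \ref{def:conf} says the following.
\begin{itemize}
\item For $k=4$, either all weights are $2$, or $P$ is one point of weight $3$.
\item For $k=3$, all points have weight $2$ and lie on $\Gamma$, with at most one exception. The exception has weight $2$ and lies off $\Gamma$, or has weight $3$ and lies on $\Gamma$.
\item For $k=2$, we have $P\subset\Gamma$, and only a singular point of $\Gamma$ can have weight $3$.
\item For $k=1$, the points of $P$ are singular points of $\Gamma$, weighted by their multiplicities.
\end{itemize}
With the classification of reduced conics and cubics, this gives $5+8+15+16=44$ types, and only the smooth cubic has a modulus. Condition (C1) excludes Nos.~17, 22 and 28--44, and (C2) excludes Nos.~1--3 and 6--8. The degrees follow from \eqref{eq:V} and the Riemann--Roch formula $-K^3=2\dim V-6$. The names follow by comparing the boundary divisors with the descriptions of these varieties as products and blow-ups in \cite{HM20}.

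The classes of the boundary divisors are the primitive generators of the effective cone. So the variety determines them, together with the numbers $a(D)$. The sign is $+$ exactly when the value $4$ occurs. In that case each of the other classes contains a single effective divisor, and contracting these divisors gives the map to $\PP^3$. Their centers recover $\Gamma$ and $P$, and $m_p=3$ exactly when two of them lie over $p$.

The $19$ varieties $X^-$ are distinguished by the degree and the numbers $a(D)$, except for Nos.~20 and 21. In No.~20, the equation of the line containing $P$ has a pole along a single boundary divisor, which therefore moves. In No.~21, the boundary remains spanning after removing any one divisor, so no boundary divisor moves.
\end{proof}

\section{Additive Fano threefolds}\label{sec:Fano}

In view of Propositions \ref{prop:necessary} and \ref{prop:list}, part (2) of the Main Theorem follows from the next statement.

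\begin{thm}\label{thm:standard}
Let $X$ be a Gorenstein terminal Fano threefold with an additive structure. There are coordinates on the open orbit in which all boundary divisors of $X$ are standard.
\end{thm}

We keep the notation of \S\ref{sec:contractions} and argue according to the values of $a$ on $S$, which lie in $\{2,3,4,5\}$. By Lemma \ref{lem:rank}, a divisor $D$ of rank one is standard in given coordinates as soon as $G_D$ is spanned by a vector field with constant coefficients.

\subsection{Boundaries containing a divisor with $a=4$}
By Proposition \ref{prop:types}, $\PP^3$ is a model, with $\Delta=4\Pi$. We apply Lemma \ref{lem:smooth} to it. Cases (1) and (2) give the divisors $E_C$ and $A_p$. In case (3), a line of $A_p$ not contained in the strict transform of $\Pi$ would give $a=1$. So we get $W_p$, and all of $S$ is standard.

\subsection{Boundaries containing a divisor with $a=5$ and none with $a=4$}
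By Proposition \ref{prop:types} and Lemma \ref{lem:half}, the blow-up $B$ of $\PP(1,1,1,2)$ at its vertex is a smooth model. In coordinates $x,y,z$ of weights $1,1,2$ we have $\Delta_B=5W_o+2A_o$. Here $W_o\cong\mathbf F_2$, and $W_o\setminus A_o$ is the smooth locus of the plane $\PP(1,1,2)$ with coordinates $[x:y:z]$.

We apply Lemma \ref{lem:smooth}. A boundary curve would give $a\in\{1,4,6\}$, so $\M_B$ has no base curve. A point of $A_o\setminus W_o$ would give $a=0$. A point of $A_o\cap W_o$ would give a divisor $E$ with $a(E)=5$. But this point lies on the closure of the zero set of a linear form in $x,y$, whose polar divisor is $W_o$. That form belongs to $R_E$, so $E$ has rank at most two and $a(E)\leq3$, a contradiction. Thus all centers are points of $W_o\setminus A_o$, and $\M_B$ has multiplicity two at each of them.

The fibres of $W_o\to\PP^1$ have anticanonical degree $2$, and the sections $z=q(x,y)$, with $q$ a quadratic form, have degree $5$. None of them is a base curve. So no fibre contains two centers, and no such section contains three. Any three points on distinct fibres lie on such a section, so there are at most two centers. After a linear change of $x,y$ and a substitution $z\mapsto z+q(x,y)$, they are among $b_1=[1:0:0]$ and $b_2=[0:1:0]$.

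The functions $1/x$, $y/x$, $z/x^2$ are local coordinates at $b_1$. So the blow-up of $b_1$ is the standard divisor with weights $(1,0,1)$. Likewise the blow-up of $b_2$ has weights $(0,1,1)$.

It remains to consider a divisor $E\in S$ given by a line in the exceptional plane over $b_1$ or $b_2$, say $b_1$. The line does not lie on $W_o$, since that would give $a=7$. Hence $a(E)=2$, and $E$ has rank one. Outside $W_o$ the plane has affine coordinates $y$ and $z/x$. The line is not $y=c$, since that would give $d_E(y-c)<0$. So it has an equation $z/x=\alpha y+\beta$, and $R_E$ contains $y$ and $z-\alpha xy-\beta x$. A generator of $G_E$ kills these two polynomials and has no zero on $U$. Up to a scalar it is therefore
\[ \theta_1=\partial_x+(\alpha y+\beta)\partial_z . \]
In the same way, a line over $b_2$ gives $\theta_2=\partial_y+(\alpha'x+\beta')\partial_z\in G$.

If both lines occur, then $[\theta_1,\theta_2]=(\alpha'-\alpha)\partial_z$ vanishes because $G$ is commutative, so $\alpha=\alpha'$. In every case, replacing $z$ by $z-\alpha xy$ makes the coefficients of the fields $\theta_i$ that occur constant. This substitution preserves $W_o$, $A_o$ and the two weighted degrees above. So all of $S$ is now standard.

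\subsection{Boundaries with $a\leq3$}
Let $B$ be a smooth model with $a=3$ on $S(B)$. By Lemma \ref{lem:smooth}, blowing up a point of $B$ gives $a\equiv1\pmod3$, and blowing up a curve gives $a\equiv2\pmod3$. Under the present assumption no point can be a center, and so
\begin{equation}\label{eq:mod3}
\text{every divisor of $S\setminus S(B)$ has rank one.}
\end{equation}
If all divisors of $S$ have rank one, any linear coordinates will do. Otherwise there are three cases.

\emph{Some $D\in S$ has rank three.} By Proposition \ref{prop:types}(2) and (3), $X_{\{D\}}=\mathcal Q_3$. The additive structure on $\mathcal Q_3$ is unique \cite[Theorem 4]{Sha09}, and stereographic projection identifies it with the translations. So, in linear coordinates, $D=E_C$ for a smooth conic $C$. The other divisors are standard by \eqref{eq:mod3}.

\emph{There are $D$ of rank two and $D'$ of rank one with $G=G_D\oplus G_{D'}$.} Take the coordinates of Proposition \ref{prop:types}(1) with $\ell=G_{D'}$. Then $D$ and $D'$ are standard, and $B=\PP^2\times\PP^1$ is a model, with $\Delta_B=3D+2D'$. The divisors of Lemma \ref{lem:smooth} with $a\in\{2,3\}$ come from
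\begin{itemize}
\item points of $D\cap D'$, with $a=3$;
\item curves of $D$ other than $D\cap D'$, with $a=2$;
\item lines in the exceptional plane over a point of $D\cap D'$, lying on neither strict transform, with $a=2$.
\end{itemize}
A divisor of the first kind has weights $(0,1,1)$ after a linear change of $x,y$, so it is standard. A divisor $E$ of the other two kinds has rank one and $\ord_ED=1$, so $d_E(y)\leq1$. If a generator of $G_E$ had non-constant coefficients, then $\varepsilon=1$ and the generator would involve $\partial_x+x\partial_y$. The function $y$ would have degree two along its orbits, a contradiction. So $E$ is standard.

\emph{The remaining case.} All ranks are at most two, and each line $G_E$ lies in each plane $G_D$. Since $S$ is spanning, it contains $D,D'$ of rank two with $G_D\neq G_{D'}$. Put $T=\{D,D'\}$. By Proposition \ref{prop:types}(3), $X_T$ is Gorenstein, and $-K_{X_T}=3(D+D')$. So $X_T$ is a quadric with isolated singularities and class group of rank two, and its boundary is a reducible hyperplane section. We may write
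\[ X_T=\{x_0x_3=x_1x_2\}\subset\PP^4,\qquad D+D'=\{x_0=0\}. \]
In the coordinates $(x,y,z)=(x_1,x_2,x_4)/x_0$, the divisors $D$ and $D'$ have weights $(0,1,1)$ and $(1,0,1)$. By \eqref{eq:mod3}, applied to a small resolution of $X_T$, any other $E\in S$ has rank one. Then $G_E=G_D\cap G_{D'}$, so $R_E$ contains $x$ and $y$, and $E=A_o$.

This completes the proof of Theorem \ref{thm:standard}. \qed

\section{Additive structures}\label{sec:structures}

Let $X=X^\pm(\cf)$, and let $H$ be the group of automorphisms of $X$ which preserve $\Af^3$. By Theorem \ref{thm:standard} and Propositions \ref{prop:necessary} and \ref{prop:list}, every additive structure on $X$ is isomorphic to one with open orbit $\Af^3$. So we must classify the subgroups $G\cong\Ga^3$ of $H$ which are transitive on $\Af^3$, up to conjugacy in $H$. By transitivity it is enough to conjugate by elements fixing the origin.

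\subsection{Structures on $X^+(\cf)$}
The group $H$ preserves $\Pi$, the only boundary divisor with $a=4$. So it is the group of affine maps whose linear part preserves $\cf$.

By the Hassett--Tschinkel correspondence \cite[Proposition 2.15]{HT99}, the transitive subgroups $\Ga^3$ of the affine group correspond to the commutative, associative, nilpotent products on $\CC^3$. The subgroup attached to a product consists of the maps $u\mapsto u+v+v\cdot u$. There are four such algebras up to isomorphism (see \cite[\S3]{HM20}). The zero product gives the translations, which fix $\Pi$ pointwise. The other three are as follows.
\begin{itemize}
\item[(a)] $u\cdot v=l(u)l(v)e$, where $l(e)=0$. Up to a scalar, this is the choice of a point $e$ on a line $l$ in $\Pi$. The fixed points in $\Pi$ are those of $l$, and the invariant irreducible curves are the lines through $e$.
\item[(b)] $u\cdot v=q(u,v)e$, where $q$ is a symmetric form of rank two with kernel $e$. Up to a scalar, this is the choice of two distinct lines through a point $e$. The only fixed point is $e$, and the invariant irreducible curves are the lines through $e$.
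\item[(c)] The algebra $\langle t,t^2,t^3\rangle$ with $t^4=0$. The only fixed point is $e=\langle t^3\rangle$, and the only invariant curve is $l=\langle t^2,t^3\rangle$. All such products with a given flag $e\in l$ are conjugate under the stabilizer of the flag.
\end{itemize}
Since $H$ contains the homotheties, we obtain the following classification.

\begin{propo}\label{prop:plus}
Apart from the translations, the additive structures on $X^+(\cf)$ correspond to the orbits of the stabilizer of $\cf$ in $\operatorname{PGL}_3$ on the following data:
\begin{itemize}
\item[(a)] flags $e\in l$ such that $P\subset l$ and $\Gamma$ is a union of lines through $e$;
\item[(b)] pairs of distinct lines meeting at a point $e$, such that $P\subset\{e\}$ and $\Gamma$ is a union of lines through $e$;
\item[(c)] flags $e\in l$ such that $P\subset\{e\}$ and $\Gamma\subset l$.
\end{itemize}
\end{propo}

In Nos.~18, 23, 26, 43 and 44, a pair of type (b) and the lines of $\Gamma$ have a cross-ratio which varies with the pair. So $\nu=\infty$. In the other cases the orbits are determined by incidence: whether $e\in P$ and with which weight, and whether $l$, or one line of the pair, lies in $\Gamma$. The numbers of orbits are
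\[
\begin{array}{c|ccccccc}
\text{No.}&1&2,5&3,8&6&7,12&13&9,10,19,20,24,27\\ \hline
\text{(a)}&1&2&2&2&3&3&1\\
\text{(b)}&1&1&0&2&2&0&0\\
\text{(c)}&1&1&0&1&1&0&0
\end{array}
\]
and no data exist for the remaining configurations. Adding the translations gives the values of $\nu$ for $X^+$ in Table \ref{table}.

\subsection{Structures on $X^-(\cf)$}\label{sub:minus}

\begin{lemma}
In Nos.~4, 9--11 and 14--16, the varieties $X^-(\cf)$ and $X^+(\cf)$ have the same group $H$, hence the same additive structures.
\end{lemma}

\begin{proof}
It suffices to show that the group $H$ of $X^-(\cf)$ consists of affine maps. This is clear in No.~4, where $X^-=(\PP^1)^3$. In Nos.~9--11, $H$ preserves $E_\Gamma$. It therefore preserves $A_q$, the only boundary divisor along which elements of $R_{E_\Gamma}$ have poles. So $H$ acts on $\PP^2\times\PP^1$. In Nos.~14--16, $H$ preserves $E_\Gamma$. So it acts on $\mathcal Q_3$ and fixes the singular point of the boundary, which is the center of the stereographic projection.
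\end{proof}

In the twelve remaining cases, we choose the coordinates so that $\Gamma$ is empty (No.~5), $\{x=0\}$ (Nos.~12, 13) or $\{xy=0\}$, and so that a point of weight $3$ is $o=[0:0:1]$. In No.~13 we put the second point at $[0:1:0]$. In Nos.~19, 20, 24 and 27 we put $P$ on the line $x=0$.

The group $H$ preserves the weighted degree $(1,1,2)$, or the pair of weighted degrees $(0,1,1)$, $(1,0,1)$. Its elements therefore have the form
\begin{equation}\label{eq:triangular}
(x,y,z)\longmapsto(\varphi(x,y),\ cz+q(x,y)),\qquad\varphi\text{ affine},\quad\deg q\leq2 .
\end{equation}
Let $Q$ be the vector space of those $q$ for which $z\mapsto z+q$ belongs to $H$. The group $H$ is closed in the group of all maps \eqref{eq:triangular}, and contains the translations and homotheties. Conjugating an element by homotheties and passing to the limit, we see that $H$ contains the linear part of each of its elements fixing the origin. So $q\in Q+\langle1,x,y\rangle$ in \eqref{eq:triangular}.

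A structure $G\subset H$ induces a transitive group of affine maps of the $(x,y)$-plane. After a linear change preserving $\cf$, this group is generated by
\[ \delta_1=\partial_x+\varepsilon x\partial_y,\qquad\delta_2=\partial_y,\qquad\varepsilon\in\{0,1\}. \]
If $\Gamma=\{xy=0\}$, then $G$ preserves $\CC[x]$ and $\CC[y]$, so $\varepsilon=0$. In all cases the $\delta_i$ lie in the Lie algebra of $H$. The kernel of the induced action is generated by a field $q\partial_z$ without zeros, hence by $\partial_z$. So $G=\langle\delta_1+q_1\partial_z,\delta_2+q_2\partial_z,\partial_z\rangle$ with $q_i\in Q$. Commutativity means that $q_i=\delta_iF$ for some $F\in\CC[x,y]$, which is unique modulo $\langle1,x,y-\varepsilon x^2/2\rangle$. Conversely, every $F$ with $\delta_iF\in Q$ defines a structure. If $\varphi$ normalizes $\langle\delta_1,\delta_2\rangle$, conjugation by \eqref{eq:triangular} replaces $F$ by $(cF+q)\circ\varphi^{-1}$. Since $x^2\in Q$ whenever $\varepsilon=1$ is possible, we have proved the following.

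\begin{propo}\label{prop:minus}
In these twelve cases the additive structures are given by the pairs $(\varepsilon,F)$ with $\delta_1F,\delta_2F\in Q$, where $\varepsilon=0$ if $\Gamma$ is a pair of lines. Two pairs give isomorphic structures if and only if they have the same $\varepsilon$, and the classes of $F$ modulo $Q+\langle1,x,y\rangle$ are related by a linear element of $H$ whose component $\varphi$ normalizes $\langle\delta_1,\delta_2\rangle$.
\end{propo}

We now solve the conditions on $F$. For $\varepsilon=0$ they imply $\deg F\leq3$. For $\varepsilon=1$, the bound $\deg\delta_2F\leq2$ shows that the terms of $F$ of degree at least four form a polynomial $g(x)$. The bound $\deg\delta_1F\leq2$ then reads $g'+x\partial_yF_3=0$, where $F_3$ is the cubic part of $F$. So, modulo terms of degree at most two, $F$ is a combination of $x^3$ and $\Phi=x^4-4x^2y$. We have $\delta_1\Phi=-8xy$ and $\delta_2\Phi=-4x^2$. The spaces of classes of $F$ are therefore as follows.
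\[
\begin{array}{l|l|l|l}
\text{No.}&Q&\varepsilon=0&\varepsilon=1\\ \hline
5&\langle1,x,y,x^2,xy,y^2\rangle&\text{binary cubics}&\langle\Phi,x^3\rangle\\
12&\langle1,x,y,x^2,xy\rangle&\langle x^3,x^2y,y^2\rangle&\langle\Phi,x^3,y^2\rangle\\
13&\langle1,x,x^2\rangle&\langle x^3\rangle&\langle x^3\rangle\\
18,23,26&\langle1,x,y,xy\rangle&\langle x^2,y^2\rangle&\\
19,20,24,27&\langle1,x\rangle&\langle x^2\rangle&\\
21,25&\langle1\rangle&0&
\end{array}
\]
In the last three rows, $\varphi$ can only rescale or exchange $x$ and $y$, and the variables that appear can be rescaled freely. This gives $\nu=3,2,1$. For No.~18, the quadric cone, this agrees with \cite{AP14}.

For $\varepsilon=1$, the normalizing linear maps are $(x,y)\mapsto(\lambda x,\lambda^2y+\mu x)$. Such a map sends $\Phi$ to $\lambda^4\Phi-4\lambda^2\mu x^3$. In No.~5 we get the four classes of binary cubics for $\varepsilon=0$, and the classes $0,x^3,\Phi$ for $\varepsilon=1$. So $\nu=7$. In No.~13 we get $0$ and $x^3$ for each $\varepsilon$, so $\nu=4$. In No.~12 the same map multiplies the class of $y^2$ by $\lambda^4$. Hence the structures $(1,\Phi+\tau y^2)$ with $\tau\in\CC$ are pairwise non-isomorphic, and $\nu=\infty$.

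This proves part (3) and completes the proof of the Main Theorem. \qed

\section{Further discussion and open problems}\label{sec:open}

\subsection{Other ground fields}\label{sub:fields}
For arithmetic purposes one needs the list over non-closed fields.

\begin{propo}
A Gorenstein terminal Fano threefold over a field $\mathbf k$ of characteristic zero is additive if and only if it is isomorphic over $\mathbf k$ to some $X^\pm(\cf)$, where $\cf$ is a Galois-stable configuration in $\PP^2_{\overline{\mathbf k}}$.
\end{propo}

\begin{proof}
Our results hold over $\overline{\mathbf k}$ by the Lefschetz principle. If $\cf$ is Galois-stable, the spaces \eqref{eq:sections} are defined over $\mathbf k$, and so are $X^\pm(\cf)$ and the action by translations.

Conversely, let $X$ be additive over $\mathbf k$. Let $\mathcal H$ be the set of spaces $\langle1,x,y,z\rangle\subset R_{\overline{\mathbf k}}$, where $x,y,z$ are coordinates in which the boundary is standard. It is enough to find a member of $\mathcal H$ defined over $\mathbf k$. The set $\mathcal H$ is Galois-stable, and by Proposition \ref{prop:list} it is a single $H$-orbit. If it has one element, we are done. Otherwise, by \S\ref{sub:minus}, it consists of the spaces $\langle1,x,y,z+q\rangle$ with $q\in Q$. Their intersection $\langle1,x,y\rangle$ and their sum are defined over $\mathbf k$. Thus $\mathcal H$ is a dense open subset of the projective space of lines in the quotient of these two spaces, and it has a $\mathbf k$-point.
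\end{proof}

\subsection{Other singularities}
We do not treat non-Gorenstein terminal threefolds or Gorenstein canonical ones. Both classes contain further additive varieties, such as $\PP(1,1,2,3)$ and $\PP(1,1,1,3)$. In the first class the integrality in (A) fails. In the second, a divisor for which \eqref{eq:key} vanishes can be contracted by $|-K_X|$, so (B) does not apply to it.

\begin{prob}
Describe the additive Fano threefolds in these two classes by configurations in weighted projective planes.
\end{prob}

\end{document}
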